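\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\EE}{\mathbb E}\newcommand{\FF}{\mathbb F}
\newcommand{\B}{\mathcal B}\newcommand{\M}{\mathcal M}\newcommand{\Q}{\mathcal Q}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\Real}{Re}\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\avg}{avg}\DeclareMathOperator{\capa}{cap}

\title{Ooguri--Vafa-like model geometries:\\ sharp radii independent of the rank}
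\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fredrickson and Zimet construct hyper-K\"ahler model geometries near singular torus
fibers, assuming a quantitative lower bound on the period matrix. We show that this
bound can be replaced by a condition on the size of the base alone. If the special
K\"ahler data extend to distance $\rho\ge\pi e^{-\gamma_E}=1.7638\ldots$ from a point
where the light central charges vanish, then the model is hyper-K\"ahler near that
fiber, and it remains so out to distance $\rho-2$. For every $\rho>0$, an explicit
correction of the model is hyper-K\"ahler out to distance $\rho/3$. These statements
hold in every rank, and the constants $\pi e^{-\gamma_E}$ and $1/3$ are optimal. The
independence of the rank comes from the cycle double cover theorem.
\end{abstract}

\section{Introduction}

Gaiotto, Moore, and Neitzke \cite{GMN} proposed to build hyper-K\"ahler metrics on
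torus fibrations $\M\to\B$ by solving Riemann--Hilbert problems. Near a singular fiber
whose light charges are mutually local, their prescription gives an explicit family
of closed $2$-forms $\varpi^{\rm model}(\zeta)$. This family generalizes the geometries
of Ooguri--Vafa \cite{OV} and Seiberg--Shenker \cite{SS}. It defines a Riemannian metric
only where a certain $r\times r$ matrix $V$ is positive, $r=\dim_\CC\B$. This paper is
about the size of that region.

\bigskip\noindent\textbf{Models.}
For $r=1$ and sufficiently small fibers, positivity is due to Gross--Wilson
\cite[Lemma 3.1]{GW}; see \cite{CVZ} for $I_N$ fibers. Dancer \cite[\S7]{Da} discusses
hypertoric analogues. Over the regular locus, Cort\'es--Tulli \cite[Theorem 3.13]{CT}
show that nondegeneracy of the corresponding tensor is equivalent to the model being
pseudo-hyper-K\"ahler.

The closest earlier result is the main theorem of Fredrickson--Zimet \cite[\S5]{FZ}. It
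says that for any $r$, at fixed fiber size, the model is hyper-K\"ahler over an open set
$U\subset\B$ satisfying six assumptions (A1)--(A6). We recall these in
\S\ref{sec:setup}. The first five are structural. The last one asks that $\Imag\tau$,
the imaginary part of the period matrix, dominate the instanton corrections on a shell
in $U$. It has to be checked anew for each prepotential.

We do without (A6) and use only $\Imag\tau>0$, which is part of the data. Distances in
$U$ are measured by the largest change in a light central charge $Z_\gamma$
(Definition \ref{def:ball}). ``Hyper-K\"ahler over a set'' means hyper-K\"ahler on the
full preimage in $\M$ of a neighborhood of that set, singular fibers included. With
$\gamma_E$ denoting Euler's constant, put
\[ \rho_*=\pi e^{-\gamma_E}=1.7638\ldots \]

\begin{thm}[Model hyper-K\"ahler geometry]\label{thm:main}
Assume (A1)--(A5). Suppose that $U$ contains a ball of radius $\rho$ about $u$, and let
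$m=\max|Z_\gamma(u)|$, the maximum being over the active light charges. If $m>0$,
assume that these charges are totally unimodular; for $m=0$ this is automatic.
\begin{enumerate}[(a)]
\item If $m\le1$ and $\rho\ge\rho_*$, the model is hyper-K\"ahler over $u$.
\item If $m=0$, the model is hyper-K\"ahler over the concentric closed ball of radius
$\rho-2$. If $m\le\delta\rho$ with $\delta<1$, the same holds with radius
$\rho-C(\delta)$, where $C(\delta)$ depends on $\delta$ alone.
\item For all $m$ and all $\rho>0$, an explicit correction of the model is
hyper-K\"ahler over the concentric open ball of radius $\rho/3$.
\end{enumerate}
\end{thm}

A correction (Definition \ref{def:corr}) retains the torus symmetry, the singularities
of $V$, the period matrix, and the three cohomology classes. Total unimodularity is
unaffected by turning on masses. So the theorem applies uniformly to perturbations
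such as $I_N\to I_{N_1}+\dots+I_{N_k}$ and their analogues in higher rank.

\begin{thm}[Optimality]\label{thm:opt}
Consider data of arbitrary rank satisfying (A1)--(A5), with $m=0$ and with $U$ a ball of
radius $\rho$.
\begin{enumerate}[(a)]
\item If $0\le s<\rho$ and $\rho-s<\rho_*$, there are such data whose model is not
hyper-K\"ahler over some point at distance $s$ from the center.
\item If $\rho>2\rho_*$, the same is true for some $s<\rho-\rho_*$.
\item If $\frac13<c\le1$ and $\rho$ is small enough, there are such data for which no
correction of the model is hyper-K\"ahler over the ball of radius $c\rho$.
\end{enumerate}
\end{thm}

Thus $\rho_*$ is the exact threshold at the central fiber. Let $s(\rho)$ be the supremum
of the radii over which every model with $m=0$ is hyper-K\"ahler. Applying Theorem
\ref{thm:main}(a) also at points other than the center, we get
\[ s(\rho)=\rho-\rho_*\quad(\rho_*\le\rho\le\rho_*+1),\qquad
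\rho-2\le s(\rho)\le\rho-\rho_*\quad(\rho>\rho_*+1). \]
Theorem \ref{thm:opt}(b) shows that the first formula does not persist. We do not
determine $s(\rho)$ exactly in the second range. Also, Theorem \ref{thm:opt}(c) says
nothing about metrics without the torus symmetry.

\bigskip\noindent\textbf{Method.}
The matrix $\Imag\tau$ is positive and has prescribed logarithmic poles. We turn this
into a lower bound of Schwarz lemma type by averaging over a real torus in $U$. The
difficulty is to choose a torus on which all $|Z_\gamma|$ are large on average, with no
loss as $r$ grows. The following result supplies one.

\begin{thm}[Double covers; \cite{OAI,JT}]\label{thm:cdc}
Let $(q_\gamma)$ be a finite totally unimodular family of nonzero vectors in $\ZZ^r$.
There are $\xi_1,\dots,\xi_N\in\RR^r$ such that, for each $\gamma$, two of the numbers
$q_\gamma\cdot\xi_j$ are $\pm1$ and the others are $0$.
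\end{thm}

Jamshy and Tarsi \cite{JT} reduced this statement, in its dual matroid form, to the
cycle double cover conjecture. That conjecture was proved by OpenAI \cite{OAI} in July
2026; see \cite{Oum,Ge} for expositions. Since the proof is recent and short, we include
it in Appendix \ref{app}. Averaging is a standard way to bound products of linear forms
from below (see \cite{Ma}), and double covers have been used before to build
vector-valued flows \cite{MMRT}.

\bigskip\noindent\textbf{Restoring $R$.}
We work in the units $R=1/\pi$ of \cite{FZ}. For general $R$ one replaces $Z$ by
$\pi RZ$, and the threshold in Theorem \ref{thm:main}(a) becomes
$R\rho\ge e^{-\gamma_E}$. Part (c) is invariant under this scaling. It therefore gives
one neighborhood of the singular fiber that carries a hyper-K\"ahler metric for every
$R>0$.

\subsubsection*{Outline/Key Results}
\begin{itemize}
\item \S\ref{sec:setup} recalls the data and the model, and estimates the potential $V$.
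\item \S\ref{sec:smooth} shows that positivity of $V$ is all that is needed, also on the
singular fibers. This recovers the main theorem of \cite{FZ}.
\item \S\ref{sec:model} proves the Schwarz lemma (Proposition \ref{prop:schwarz}) and
then Theorem \ref{thm:main}.
\item \S\ref{sec:ex} constructs the examples which prove Theorem \ref{thm:opt}.
\end{itemize}

\section{Set up}\label{sec:setup}

\subsection{Data and assumptions near $\B''$}

The data of \cite[\S2]{FZ} are a complex manifold $\B$ with a divisor $\B''$, a local
system of charge lattices with a skew pairing over $\B'=\B\setminus\B''$, central
charges $Z$, flavor angles, and BPS indices $\Omega$. Assumptions (A1)--(A4) of
\cite[\S3]{FZ} give the following description over an open set $U$, and this is all we
use of them.

There are holomorphic functions $a=(a_1,\dots,a_r)$ on $U$ which are local coordinates,
and a torus $\Theta=(\RR/2\pi\ZZ)^r$ of electric angles $\theta$. There is a finite set
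$\Q$, containing one member of each pair $\pm\gamma$ of active light charges, with
\[ Z_\gamma=q_\gamma\cdot a+\text{const},\qquad
\theta_\gamma=q_\gamma\cdot\theta+\vartheta_\gamma,\qquad q_\gamma\in\ZZ^r . \]
The constants $\vartheta_\gamma$ encode the flavor angles. Charges with $q_\gamma=0$ have
no effect and are discarded. We have $\B''\cap U=\bigcup_\gamma Z_\gamma^{-1}(0)$. The
period matrix $\tau$ is locally the Hessian of a prepotential, and
\[ \tau=\tilde\tau+\frac1{2\pi i}\sum_{\gamma\in\Q}\Omega(\gamma)\,q_\gamma q_\gamma^T
\log(Z_\gamma/\pi),\qquad \Imag\tau>0\ \text{ on }U\cap\B', \]
with $\tilde\tau$ holomorphic on $U$. The remaining assumptions read as follows.
\begin{itemize}
\item[(A5)] $\Omega=1$ on $\Q$. At each point of $U\times\Theta$, the family of those
$q_\gamma$ with $Z_\gamma=\theta_\gamma=0$ is a basis of a primitive sublattice of $\ZZ^r$.
\item[(A6)] Each point of $U$ lies on a compact complex submanifold with boundary, along
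whose boundary
$2\pi\Imag\tau>\sum_\gamma q_\gamma q_\gamma^T\sqrt{\pi/|Z_\gamma|}\,/(e^{2|Z_\gamma|}-1)$.
\end{itemize}
We assume (A1)--(A5) from now on. Thus
\begin{equation}\label{eq:H}
2\pi\Imag\tau=H-\sum_\gamma q_\gamma q_\gamma^T\log|Z_\gamma| ,
\end{equation}
where the real symmetric matrix $H$ is pluriharmonic on $U$.

\begin{rem}
As in \cite{GMN}, we take the elementary divisors of the pairing to be $1$. In general
the potential $V$ below is unchanged, and the space is divided by a finite subgroup of
the torus acting on it. Questions of positivity are not affected.
\end{rem}

\begin{defn}
$\Q$ is \emph{totally unimodular} if every linearly independent subfamily of
$(q_\gamma)$ spans a primitive sublattice.
\end{defn}

In a basis chosen from among the $q_\gamma$, all minors of the matrix $(q_\gamma)$ are
then $0$ or $\pm1$.

\begin{lem}
If all $Z_\gamma$, $\gamma\in\Q$, vanish at a point $u\in U$, then $\Q$ is totally
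unimodular.
\end{lem}
\begin{proof}
If $(q_\gamma)_{\gamma\in S}$ is independent, then
$\theta\mapsto(\theta_\gamma)_{\gamma\in S}$ is onto $(\RR/2\pi\ZZ)^S$. Choose $\theta$
mapping to $0$ and apply (A5) at $(u,\theta)$.
\end{proof}

\begin{defn}[Balls]\label{def:ball}
Give $\CC^r/\bigcap_\gamma\ker q_\gamma$ the norm $\|z\|=\max_\gamma|q_\gamma\cdot z|$,
and let $B_\rho=\{\|z\|<\rho\}$. We say that $U$ \emph{contains a ball of radius $\rho$
about $u$} if there is a holomorphic map $\iota:B_\rho\to U$ with $\iota(0)=u$ and
$Z_\gamma(\iota(z))=Z_\gamma(u)+q_\gamma\cdot z$ for all $\gamma\in\Q$. We identify
$B_\rho$ with its image.
\end{defn}

If the $q_\gamma$ span $\RR^r$, the ball is the open polyhedron
$\{|Z_\gamma-Z_\gamma(u)|<\rho\text{ for all }\gamma\}$. Otherwise it is only a slice
through $u$.

\subsection{The model in Gibbons--Hawking form}

On $\CC\times S^1$, use the Euclidean coordinates $\x=(2\Real w,2\Imag w,\theta)$. The
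Ooguri--Vafa potential \cite[Lemma 3.1]{GW}, in the normalization of \cite{FZ}, is
\begin{align}
T(w,\theta)&=\lim_{M\to\infty}\Big(\sum_{|n|\le M}
\frac{\pi}{\sqrt{4|w|^2+(\theta+2\pi n)^2}}-\log(2M+1)\Big)\label{eq:T1}\\
&=-\log(|w|/\pi)+\sum_{n\ne0}e^{in\theta}K_0(2|nw|)\qquad(w\neq0).\label{eq:T2}
\end{align}
It is harmonic apart from a pole $\pi/|\x|$ at the origin. Let
$\x_i=(x_i^1,x_i^2,x_i^3)$ and $\x_\gamma$ be the points corresponding to
$(a_i,\theta_i)$ and $(Z_\gamma,\theta_\gamma)$. We call the sets
$\{\x_\gamma=0\}\subset U\times\Theta$ \emph{flats}.

The computations in \cite[\S4.2, \S5]{FZ} (compare \cite[\S4.7]{GMN}) give the following
description of the model, without using (A6). Over the complement of the flats, $\M$ is
a principal $U(1)^r$-bundle with a connection $\alpha$ of curvature
\[ d\alpha=\frac1{2\pi}\sum_\gamma q_\gamma\,\x_\gamma^*(\star dT)
-d\Real\tilde\tau\wedge d\theta. \]
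We have $\varpi^{\rm model}(\zeta)=-\frac i{2\zeta}(\omega_1+i\omega_2)+\omega_3
-\frac{i\zeta}2(\omega_1-i\omega_2)$, where the closed forms $\omega_k$ are given, for
$(k,l,n)$ cyclic, by
\begin{gather}
4\pi\omega_k=\sum_i dx_i^k\wedge\alpha_i+\sum_{i,j}V_{ij}\,dx_i^l\wedge dx_j^n,
\label{eq:GH}\\
2\pi V=H+\sum_\gamma q_\gamma q_\gamma^T\big(T(Z_\gamma,\theta_\gamma)-\log\pi\big).
\label{eq:V}
\end{gather}
This is the ansatz of Pedersen--Poon \cite{PP}, and the associated metric is
\begin{equation}\label{eq:g}
4\pi g=\sum_{i,j}V_{ij}\,d\x_i\cdot d\x_j+\sum_{i,j}(V^{-1})_{ij}\,\alpha_i\alpha_j .
\end{equation}

\begin{defn}[Corrections]\label{def:corr}
A \emph{correction} over an open set $W\subset U$ replaces $(V,\alpha)$ by
$(V+E,\alpha+\beta)$. Here the symmetric matrix $E$ and the $\RR^r$-valued $1$-form
$\beta$ are smooth on all of $W\times\Theta$, both have mean zero under translation in
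$\Theta$, and the forms \eqref{eq:GH} are required to remain closed.
\end{defn}

The change in $\omega_k$ is closed with mean zero, hence exact. Likewise
$\beta-iE\,d\theta$ is closed with mean zero on each torus $\{u\}\times\Theta$. So the
smooth fibers keep the period matrix $\tau$.

\subsection{The minimum of the potential}

Define $\mu:[0,\infty)\to(0,\infty)$ by $\log\mu(x)=\log\pi-T(x,\pi)$.

\begin{lem}\label{lem:mu}\hfill
\begin{enumerate}[(a)]
\item $T(w,\theta)\ge T(w,\pi)$, and $\log\mu(|w|)$ is subharmonic in $w$.
\item $\mu$ is increasing, and $\mu(0)=\rho_*/2$.
\item For $x>0$, we have $0<\log(\mu(x)/x)\le2K_0(2x)\le\sqrt{\pi/x}\,e^{-2x}$.
\item $\log(\mu(x)/\mu(0))$ is at most $0.34\,x$ on $[0,1]$ and at most $0.376\,x$ on
$[0,\frac54]$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The function $\partial_\theta T$ is harmonic on $\CC\times(0,\pi)$ and tends to $0$
at infinity. Since $T$ is even in $\theta$, it vanishes on the boundary except at the
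origin, where its upper limit is at most $0$. Hence $\partial_\theta T\le0$ there, and
$\theta=\pi$ is the minimum. It follows that
$\partial_w\partial_{\bar w}\log\mu=\partial_\theta^2T(w,\pi)\ge0$.

(b) By \eqref{eq:T1}, $T(0,\pi)=\gamma_E+\log2$, and with $y=2x/\pi$,
\[ \log\frac{\mu(x)}{\mu(0)}=2\sum_{k=1,3,5,\dots}
\Big(\frac1k-\frac1{\sqrt{k^2+y^2}}\Big). \]

(c) By \eqref{eq:T2}, $\log(\mu(x)/x)=2\sum_{n\ge1}(-1)^{n+1}K_0(2nx)$. This series
alternates and its terms decrease. The last inequality is the usual bound for $K_0$.

(d) The $k$th summand in (b) is at most $y^2/2k^3$, and
$\sum_{k=3,5,\dots}k^{-3}<0.052$. So the left side of that formula is at most
\[ \psi(y)=2-2(1+y^2)^{-1/2}+0.052\,y^2. \]
The ratio $\psi(y)/y$ increases on $(0,1]$. Indeed, with $c=(1+y^2)^{-1/2}$ we have
$((1-c)/y)^2=c^2(1-c)/(1+c)$, which decreases in $c$ for $c\ge1/\sqrt2$. Finally,
$\psi(2/\pi)<0.335$ and $\psi(5/(2\pi))<0.469$.
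\end{proof}

By (a), $V(u,\theta)\ge V_{\min}(u)$, where $V_{\min}$ is the continuous matrix function
on $U$ given by
\begin{equation}\label{eq:Vmin}
2\pi V_{\min}=H-\sum_\gamma q_\gamma q_\gamma^T\log\mu(|Z_\gamma|).
\end{equation}

\section{Smooth manifold structure}\label{sec:smooth}

The extension over the flats is treated in \cite[\S4.3, \S5]{FZ}. We need it without
(A6) and for corrected models, so we give the argument. It uses the standard local model
of a toric hyper-K\"ahler manifold \cite{BD}. On the flats we regard $v^TVv$ as an
element of $(-\infty,+\infty]$, with $0\cdot\infty=0$. We write $V>0$ if $v^TVv>0$ for
all nonzero $v\in\RR^r$.

\begin{prop}[Nondegeneracy]\label{prop:smooth}
For the model, or any correction of it, the forms $\omega_k$ extend smoothly over the
flats. They form a hyper-K\"ahler structure exactly above the open set where the
potential is positive.
\end{prop}
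\begin{proof}
Write $(V,\alpha)$ for the potential and connection, corrected or not. Fix a point lying
on exactly $s\ge0$ flats. By (A5), after an integral change of basis and a translation,
these flats are $\x_1=0,\dots,\x_s=0$. On a small coordinate ball $O$ around the point,
\[ V=\sum_{i\le s}\frac{e_ie_i^T}{2|\x_i|}+V',\qquad
d\alpha=\sum_{i\le s}e_i\star d\frac1{2|\x_i|}+d\beta', \]
with $V'$ and $\beta'$ smooth. (The smooth part of the curvature is closed, hence exact
on $O$.)

Map $X=\HH^s\times(\RR^3\times S^1)^{r-s}$ to $\RR^{3r}$ by the quadratic Hopf map on
each $\HH$ and by projection on the other factors. Off the flats, $X$ is a
$U(1)^r$-bundle whose standard connection $\alpha^0$ has curvature $d\alpha-d\beta'$.
The complement of the flats in $O$ is simply connected. Hence there is an isomorphism of
bundles over it taking $\alpha-\beta'$ to $\alpha^0$, and $\M$ is obtained by gluing in
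the rest of $X|_O$. Other choices differ by a gauge transformation that is smooth on
$O$, and by rotations of the factors $\HH$ through integer combinations of the remaining
angles. So these charts are compatible.

The flat triple on $\HH$ is the Gibbons--Hawking triple of $1/(2|\x|)$. Therefore
\[ 4\pi\omega_k=\omega_k^{\HH^s}+\sum_{j>s}dx_j^k\wedge\alpha_j^0
+\sum_i dx_i^k\wedge\beta_i'+\sum_{i,j}V'_{ij}\,dx_i^l\wedge dx_j^n , \]
which is smooth on $X|_O$, and closed by continuity. Above our point, $d\x_i=0$ for
$i\le s$. There the triple is the direct sum of the flat triple on $\HH^s$ and a triple
\eqref{eq:GH} with potential $(V'_{ij})_{i,j>s}$. By \eqref{eq:g}, it comes from a
positive quaternionic Hermitian structure exactly when this block is positive-definite,
that is, exactly when $V>0$. The latter condition is open, by lower semicontinuity.
Closedness of the three forms gives integrability \cite[Lemma 6.8]{Hi}.
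\end{proof}

\begin{cor}\label{cor:min}
The model is hyper-K\"ahler over the open set $\{V_{\min}>0\}\subset U$.
\end{cor}

\begin{rem}[The role of (A6)]
By Lemma \ref{lem:mu}(a), each $v^TV_{\min}v$ is plurisuperharmonic. By Lemma
\ref{lem:mu}(c), it is positive on the boundaries appearing in (A6). So (A6) gives
$V_{\min}>0$ on all of $U$, and we recover the main theorem of \cite{FZ}.
\end{rem}

\section{Model geometry}\label{sec:model}

Throughout this section $\Q$ is totally unimodular, and $B_\rho\subset U$ is a ball about
$u$. Put $m_\gamma=Z_\gamma(u)$. We write $\EE$ for the average over a circle or torus.

\subsection{A Schwarz lemma for the period matrix}

For $x\ge0$ and $d>0$, let
\[ \Phi(x,d)=\frac2\pi\int_0^{\pi/2}\log\max(x,\,d\cos t)\,dt . \]
This function increases with $d$, is at least $\log x$, and satisfies
$\Phi(cx,cd)=\log c+\Phi(x,d)$. If $\lambda_1,\lambda_2$ are independent and uniform on
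the unit circle, then $(\lambda_1+\lambda_2)/2$ has a rotation-invariant law, and its
modulus is distributed as $\cos t$. So Jensen's formula gives
\begin{equation}\label{eq:jensen}
\EE\log\big|w+\tfrac d2(\lambda_1+\lambda_2)\big|=\Phi(|w|,d).
\end{equation}

\begin{lem}\label{lem:Phi}
If $y=x/d\le1$, then
$\Phi(x,d)-\log(d/2)\ge\max\big(2y/\pi,\ \log(1+y^2)\big)$.
\end{lem}
\begin{proof}
We have $\Phi(0,d)=\log(d/2)$. Differentiating in $x$ shows that the left side equals
$\frac2\pi\int_0^y t^{-1}\arcsin t\,dt$, which is at least $2y/\pi$.

The left side minus $\log(1+y^2)$ vanishes at $y=0$ and at $y=1$. Its derivative has the
sign of $\phi(y)=\arcsin y-\pi y^2/(1+y^2)$. Critical points of $\phi$ solve
$(1+y^2)^4=4\pi^2y^2(1-y^2)$. One side is strictly convex in $y^2$ and the other is
concave, so there are at most two. Since $\phi(0)=\phi(1)=0$, the function $\phi$ has at
most one zero in $(0,1)$. It is positive near $0$. So the difference first increases and
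then decreases, and is therefore nonnegative.
\end{proof}

\begin{prop}[Schwarz lemma]\label{prop:schwarz}
For every $z\in B_\rho$,
\[ H(z)>\sum_\gamma q_\gamma q_\gamma^T\,\Phi\big(|Z_\gamma(z)|,\ \rho-\|z\|\big). \]
\end{prop}
\begin{proof}
Let $d=\rho-\|z\|$, and take $\xi_1,\dots,\xi_N$ from Theorem \ref{thm:cdc}. For $0<t<1$,
the map
\[ \lambda\mapsto z_t(\lambda)=z+\frac{td}2\sum_j\lambda_j\xi_j \]
sends the closed unit polydisc into $B_\rho$. Each $Z_\gamma(z_t)$ has the form
$Z_\gamma(z)+\frac{td}2(\pm\lambda_i\pm\lambda_j)$ with $i\ne j$. Average \eqref{eq:H}
over the torus $|\lambda_j|=1$. Since $H$ is pluriharmonic, \eqref{eq:jensen} gives
\[ H(z)-\sum_\gamma q_\gamma q_\gamma^T\,\Phi(|Z_\gamma(z)|,td)
=2\pi\,\EE\Imag\tau(z_t). \]
For almost every $\lambda$ on the torus, $z_1(\lambda)$ lies in the open ball and off
$\B''$. By Fatou's lemma, for $v\neq0$,
\[ \liminf_{t\to1}\EE\,v^T\Imag\tau(z_t)v\ \ge\ \EE\,v^T\Imag\tau(z_1)v>0. \qedhere\]
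\end{proof}

This alone does not control charges with $|Z_\gamma(z)|\ge\rho-\|z\|$, since for those
$\Phi=\log|Z_\gamma|<\log\mu(|Z_\gamma|)$. To handle them we average a second time, along
the complex line through $z$.

\begin{lem}[Radial averaging]\label{lem:radial}
Let $\eta\in L^2(S^1)$ be real with $\eta\ge\eta_0>0$. Let $L$ be the function in the
Hardy space $H^2$ with $L(0)=0$ and boundary values $\Real L=\eta-\EE\eta$. If
$\|z\|\le\rho-\EE\eta$, then
\[ H(z)>\sum_\gamma q_\gamma q_\gamma^T\,
\EE\,\Phi\big(|Z_\gamma(z)+m_\gamma L/\rho|,\ \eta\big). \]
\end{lem}
\begin{proof}
Put $s=\rho-\EE\eta$ and $A=\rho/(\rho+L)$. In the disc we have
$\Real(\rho+L)\ge s+\eta_0$, so $Az$ stays in a compact subset of $B_\rho$. Hence
$H(z)=\EE H(Az)$. Also $\log A$ has bounded imaginary part and vanishes at $0$, so
$\EE\log|A|=0$. On the circle, $|\rho+L|\ge s+\eta$, and thus
\[ \rho-\|Az\|\ge|A|\,\eta,\qquad
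Z_\gamma(Az)=A\,\big(Z_\gamma(z)+m_\gamma L/\rho\big). \]
Apply Proposition \ref{prop:schwarz} at $Az$, use the monotonicity and scaling of $\Phi$,
and average.
\end{proof}

\subsection{Positivity of the model}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We have $2/(\pi\rho_*)>0.36$. For $x\le1$, Lemmas \ref{lem:Phi} and \ref{lem:mu} give
\[ \Phi(x,\rho)\ge\Phi(x,\rho_*)\ge\log\mu(0)+0.36\,x\ge\log\mu(x). \]
By Proposition \ref{prop:schwarz} at $z=0$, we get $V_{\min}(u)>0$. Now apply Corollary
\ref{cor:min}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
First let $m=0$. By Lemma \ref{lem:radial} and Corollary \ref{cor:min}, it suffices to
find $\eta$ with $\EE\eta\le2$ and
\begin{equation}\label{eq:goal}
\EE\,\Phi(x,\eta)\ge\log\mu(x)\qquad\text{for all }x\ge0 .
\end{equation}
Choose $\eta\ge\frac54$ with distribution
\[ \mathbb P(\eta>y)=\tfrac37\,y^2e^{5/2-2y}\qquad(y\ge\tfrac54). \]
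The right side is decreasing and less than $1$; the remaining mass sits at $\frac54$.
Integration by parts gives
\[ \EE\eta=\tfrac{439}{224}<2,\qquad
\EE\log\eta=\log\tfrac54+\tfrac38>\log\rho_*+0.03,\qquad
\EE\eta^{-1}=\tfrac{41}{70}. \]
For $x\le\frac54$, Lemmas \ref{lem:Phi} and \ref{lem:mu}(d) now give
\[ \EE\,\Phi(x,\eta)-\log\mu(0)\ge0.03+0.37\,x\ge0.376\,x\ge\log(\mu(x)/\mu(0)). \]
For the remaining $x$, let $t$ be uniform on $[0,\pi/2]$ and independent of $\eta$. For
$y\ge\frac54$, the substitution $1/\cos t=\cosh v$ gives
\[ \mathbb P(\eta\cos t>y)
=\frac{6e^{5/2}}{7\pi}\,y^2\int_0^\infty e^{-2y\cosh v}\cosh v\,dv
=\frac{6e^{5/2}}{7\pi}\,y^2K_1(2y)\ge4yK_1(2y). \]
So for $x\ge\frac54$,
\[ \EE\,\Phi(x,\eta)-\log x=\int_x^\infty\mathbb P(\eta\cos t>y)\,\frac{dy}y
\ge2K_0(2x). \]
With Lemma \ref{lem:mu}(c), this proves \eqref{eq:goal}.

\medskip
Now let $m\le\delta\rho$. For a large constant $C$, take $L(\lambda)=-C\log(1-\lambda)$
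and $\eta=C+\Real L$. Then
\[ \EE\eta=C,\qquad \eta\ge C/4,\qquad |L|\le\eta+3C,\qquad
\mathbb P(\eta\ge y)\ge e^{-y/C}/\pi\quad(y\ge0). \]
It suffices to show that $\EE\,\Phi(|w+\epsilon L|,\eta)\ge\log\mu(x)$ whenever $|w|=x$
and $|\epsilon|\le\delta$.

If $x\le C/16$, the left side is at least $\log(C/8)$. This exceeds $\log\mu(C/16)$ for
large $C$, by Lemma \ref{lem:mu}(c).

If $x>C/16$, then $|w+\epsilon L|\le49x+\delta\eta$. Also
$\EE\log|w+\epsilon L|\ge\log x$ by Jensen's inequality for $H^2$. Hence
\[ \EE\,\Phi(|w+\epsilon L|,\eta)-\log x\ge
\EE\log^+\frac{\eta\cos t}{49x+\delta\eta}. \]
Fix $\delta<\delta_1<\delta_2<1$ and put $k=49/(\delta_1-\delta)$. When $\eta\ge kx$ and
$\cos t\ge\delta_2$, the fraction is at least $\delta_2/\delta_1$. So the right side is
at least $c(\delta)e^{-kx/C}$, with $c(\delta)>0$. Once $C\ge k$ is large enough in terms
of $\delta$, this exceeds $\sqrt{\pi/x}\,e^{-2x}$ for all $x>C/16$. Lemma
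\ref{lem:mu}(c) finishes the proof.
\end{proof}

\begin{rem}[(A5) is needed]
Take $r=1$, with $N$ charges $q_\gamma=1$ and one charge $q_\gamma=n$, all vanishing at
$a=0$. Let $H=N\log(\rho/n)+n^2\log\rho$. Then $\Imag\tau>0$ on $B_\rho$. But
$V_{\min}(0)<0$ if $n>\rho/\mu(0)$ and $N$ is large. So without (A5) there is no
universal radius.
\end{rem}

\subsection{The corrected model}

The idea is to replace $T$ by a Dirichlet Green function, which is positive at every
scale.

\begin{constr}\label{con:green}
Let $s=\rho/3$, $D_\gamma=\{|w-m_\gamma|<s\}$, and
$W=\bigcap_\gamma Z_\gamma^{-1}(D_\gamma)$. If $0\in D_\gamma$, let $G_\gamma\ge0$ be the
Dirichlet Green function of $D_\gamma\times S^1$ with the same pole as $T$. Its mean over
$S^1$ is the Green function of the disc,
\[ g_\gamma(w)=\log\frac{|s^2+\bar m_\gamma(w-m_\gamma)|}{s|w|}. \]
If $0\notin D_\gamma$, put $G_\gamma=g_\gamma=0$. In both cases
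\[ E_\gamma=(G_\gamma-g_\gamma)-\big(T+\log(|w|/\pi)\big) \]
is smooth and harmonic on $D_\gamma\times S^1$, with mean zero in $\theta$. Its mean-zero
antiderivative $P_\gamma$ in $\theta$ is also harmonic. Therefore
$\beta_\gamma=\partial_2P_\gamma\,dx^1-\partial_1P_\gamma\,dx^2$ satisfies
$d\beta_\gamma=\star dE_\gamma$. Set
\[ E=\frac1{2\pi}\sum_\gamma q_\gamma q_\gamma^T\,\x_\gamma^*E_\gamma,\qquad
\beta=\frac1{2\pi}\sum_\gamma q_\gamma\,\x_\gamma^*\beta_\gamma . \]
This changes $8\pi^2\omega_k$ by the sum of the pullbacks of the closed forms
$dx^k\wedge\beta_\gamma+E_\gamma\,dx^l\wedge dx^n$. So it is a correction over $W$.
\end{constr}

When $m=0$, the maximum principle gives $|E_\gamma|\le2\sum_{n\ge1}K_0(2ns)$. So in that
case each $E_\gamma$ is exponentially small for large $\rho$.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Since $G_\gamma\ge0$, formula \eqref{eq:V} gives
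\[ 2\pi(V+E)\ge H-\sum_\gamma q_\gamma q_\gamma^T
\big(g_\gamma(Z_\gamma)+\log|Z_\gamma|\big), \]
and the right side is continuous on $W$. On $B_s$ we have $\rho-\|z\|>2s$. By
Propositions \ref{prop:smooth} and \ref{prop:schwarz}, it is enough to show
\[ g_\gamma(w)+\log|w|\le\Phi(|w|,2s)\qquad(w\in D_\gamma). \]
This is clear if $g_\gamma=0$. Otherwise write $w=m_\gamma+w'$, with $|m_\gamma|,|w'|<s$.
Then $|w|^2\le2|m_\gamma|^2+2|w'|^2$, and the arithmetic--geometric mean inequality gives
\begin{align*}
|s^2+\bar m_\gamma w'|^2&=s^2|w|^2+(s^2-|m_\gamma|^2)(s^2-|w'|^2)\\
&\le s^2|w|^2+\big(s^2-\tfrac14|w|^2\big)^2=\big(s^2+\tfrac14|w|^2\big)^2 .
\end{align*}
Thus $g_\gamma(w)+\log|w|\le\log s+\log(1+y^2)$ with $y=|w|/2s<1$, and Lemma
\ref{lem:Phi} applies.
\end{proof}

\section{Extended example: a lattice of clusters}\label{sec:ex}

\subsection{From a scalar inequality to data}

\begin{lem}\label{lem:real}
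Let $Q\subset\ZZ^r$ be a totally unimodular set of pairwise non-parallel vectors spanning
$\RR^r$, and let $w_q$ be positive rational weights. Let $f$ be the real part of a
holomorphic polynomial, with
\[ \sum_{q\in Q}w_q\log|q\cdot a|<f(a)\qquad\text{for }\|a\|\le\rho. \]
Then there are data on $U=B_\rho$ satisfying (A1)--(A5), with $\{q_\gamma\}=Q$ and
$Z_\gamma=q_\gamma\cdot a$, and there are $v\in\ZZ^r$ and $N>0$, such that
\[ v^THv=Nf,\qquad \sum_{\gamma:\,q_\gamma=q}(q_\gamma\cdot v)^2=Nw_q . \]
With everything else fixed, all $\vartheta_\gamma$ may be taken arbitrarily close to $\pi$.
\end{lem}
\begin{proof}
Choose $v$ with all $q\cdot v\ne0$. Choose $N$ so that each $Nw_q/(q\cdot v)^2$ is an
integer, and let $\Q$ consist of that many copies of $q$. Integrating twice in the
direction $v$, find a polynomial $F$ with $\Real\partial_v^2F=Nf$. Let $\Pi$ be the
orthogonal projection onto $v^\perp$, and put $H=\Real F''+t\,\Pi$.

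Consider $x^THx-\sum_\gamma(q_\gamma\cdot x)^2\log|q_\gamma\cdot a|$ as a function of
$(a,x)\in\bar B_\rho\times S^{r-1}$. It is lower semicontinuous and nondecreasing in $t$.
It is positive if $x$ is parallel to $v$, and otherwise tends to $+\infty$ with $t$. By
compactness it is everywhere positive for some $t$. Absorb $\frac t2a^T\Pi a$ into $F$.
The prepotential
\[ \mathcal F=\frac i{2\pi}\Big(F-\frac12\sum_\gamma Z_\gamma^2
\big(\log Z_\gamma-\tfrac32\big)\Big) \]
then has a Hessian $\tau$ satisfying \eqref{eq:H} and $\Imag\tau>0$.

Take the charge lattice $\ZZ^\Q\oplus\bigoplus_i\ZZ\gamma_{m_i}$. Both summands are
isotropic, and $\langle\gamma_{m_i},\gamma\rangle=(q_\gamma)_i$. Put
$Z_{\gamma_{m_i}}=\partial_i\mathcal F$, with the monodromy dictated by $\mathcal F$. The
light lattice is $\ZZ^\Q$ and the flavor lattice is $\ker(\ZZ^\Q\to\ZZ^r)$. Let
$\Omega=1$ on $\pm\Q$ and $\Omega=0$ elsewhere. Then (A1)--(A4) hold, and any
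$(\vartheta_\gamma)$ defines flavor angles. For a dense set of choices, no linearly
dependent family of charges has all its $\theta_\gamma$ equal to zero at once. For these
choices (A5) follows from total unimodularity.
\end{proof}

As all $\vartheta_\gamma$ tend to $\pi$, we have $V(a,0)\to V_{\min}(a)$. So if
$v^TV_{\min}(a)v<0$, then for suitable flavor angles the model is not hyper-K\"ahler
over $a$.

\subsection{The Schwarz lemma is sharp at every distance}

Fix $0\le s<\rho$ and put $t_0=(\rho-s)/2$. A \emph{cluster} $Y$ is an $n$-tuple of points
$y_i$ in $\{|y|\le\rho\}$ with sum zero. Let $2\pi t(Y)$ be the perimeter of its convex
hull. By Cauchy's formula, $t(Y)$ is the mean of the support function. Put
\[ J(Y)=\log t_0+\frac{t(Y)}{t_0}-1-\avg_{i<j}\log|y_i-y_j| . \]
The next lemma is classical potential theory; see \cite{Ra} for the facts used.

\begin{lem}\label{lem:cluster}
For any sequence of clusters with $n\to\infty$, we have $\liminf J\ge0$. If $J\to0$, the
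convex hulls converge to the disc $\{|y|\le t_0\}$.
\end{lem}
\begin{proof}
Pass to a subsequence along which the hulls converge to $K$ and the empirical measures
converge to $\nu$. Truncating the logarithm from below shows that
\[ \limsup\,\avg_{i<j}\log|y_i-y_j|\le\iint\log|y-y'|\,d\nu\,d\nu\le\log\capa K . \]
If $K$ is a point, then $J\to\infty$. Otherwise let $\psi$ be the exterior Riemann map of
$K$. Then $\capa K=|\psi'(\infty)|\le\EE|\psi'|=t(K)$, with equality only if $\psi'$ is
constant. Finally, $\log t\le\log t_0+t/t_0-1$, with equality only at $t=t_0$. This
proves the first claim.

If $J\to0$, equality holds throughout. So $K$ is a disc of radius $t_0$, and $\nu$ is its
equilibrium measure. The center of $K$ is the barycenter of $\nu$, which is $0$.
\end{proof}

\begin{constr}
Form a graph with vertices $(p,i)$, where $p\in\{1,\dots,n\}^n$ and $1\le i\le n$. A
\emph{short} edge joins $(p,i)$ to $(p,j)$ for $i<j$. A \emph{long} edge goes from
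$(p,i)$ to $(p+e_k,j)$, for all $i,j$ and all pairs $(p,k)$ with $p_k<n$. Let
$a=(a_{p,i})$ range over complex functions on the vertices modulo constants. Each edge
$q$ gives the linear form $q\cdot a=a_{\rm head}-a_{\rm tail}$. As for any graph, these
forms are totally unimodular.

Let $\chi_k=e^{2\pi\sqrt{-1}\,k/n}$. For a long edge in direction $k$, put
$y_q(a)=\bar\chi_k\,q\cdot a$. Define $a^0_{p,i}=s\sum_kp_k\chi_k$. At $a^0$ all short
edges vanish and all $y_q$ equal $s$, so $\|a^0\|=s$. Finally, put
\[ f_0(a)=\log t_0+\frac{s-\avg_{\rm long}\Real y_q(a)}{2t_0},\qquad
D(a)=f_0(a)-\avg_{\rm short}\log|q\cdot a| . \]
\end{constr}

Let $\|a\|\le\rho$. Let $b_p$ be the mean of the $a_{p,i}$, let $Y_p$ be the cluster
$(a_{p,i}-b_p)_i$, and let $h_p$ be its support function. Maximizing $\Real y_q$ over the
edges from $p$ to $p+e_k$ gives
\[ \sigma_{p,k}:=\rho-\Real\big(\bar\chi_k(b_{p+e_k}-b_p)\big)
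-h_{p+e_k}(\chi_k)-h_p(-\chi_k)\ \ge0 . \]
The functions $h_p$ take values in $[0,\rho]$ and are $\rho$-Lipschitz. Only a fraction
$1/n$ of all pairs $(p,k)$ is lost at the boundary of the box. So each of the two
support function terms has average $\avg_pt(Y_p)+O(\rho/n)$. Therefore, uniformly on
$\bar B_\rho$,
\begin{equation}\label{eq:D}
D(a)=\frac{\avg_{p,k}\sigma_{p,k}}{2t_0}+\avg_pJ(Y_p)+O(1/n)\ \ge\ -o(1)
\qquad(n\to\infty),
\end{equation}
where the inequality is Lemma \ref{lem:cluster}.

\begin{prop}\label{prop:sharp}
For every $\epsilon>0$ there are data as in Lemma \ref{lem:real} and a point $a^0$ with
$\|a^0\|=s$ such that
\[ v^TH(a^0)v<\Big(\log\frac{\rho-s}2+\epsilon\Big)\sum_\gamma(q_\gamma\cdot v)^2 . \]
\end{prop}
\begin{proof}
Take $n$ so large that $D>-\epsilon/2$. Spread total weight $1-\kappa$ evenly over the
short edges and total weight $\kappa$ over the long ones, with $\kappa>0$ small and
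rational. Lemma \ref{lem:real} applies to $f=(1-\kappa)f_0+\kappa\log\rho+\epsilon/2$.
For small $\kappa$ we have $f(a^0)<\log t_0+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(a)]
Here $t_0<\mu(0)$. Take $\epsilon=\log(\mu(0)/t_0)$ in Proposition \ref{prop:sharp}.
Since $\mu\ge\mu(0)$, formula \eqref{eq:Vmin} gives $v^TV_{\min}(a^0)v<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(b)]
Take $s=\rho-\rho_*$, so that $t_0=\mu(0)$ and $s>2t_0$. Then the closed disc
$\Delta=\{|y-s|\le2t_0\}$ does not contain $0$.

Consider a sequence of points $a\in\bar B_\rho$ with $n\to\infty$ and $D(a)\to0$. We claim
that the fraction of long edges with $y_q$ outside a given neighborhood of $\Delta$ tends
to $0$. Choose $(p,k)$ uniformly at random. By \eqref{eq:D} and Markov's inequality,
$\sigma_{p,k}$, $J(Y_p)$ and $J(Y_{p+e_k})$ tend to $0$ in probability. By Lemma
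\ref{lem:cluster}, both convex hulls tend in probability to $\{|y|\le t_0\}$. Put
$b=\bar\chi_k(b_{p+e_k}-b_p)$. Then $\sigma_{p,k}\to0$ gives $\Real b\to s$. The bound
$|y_q|\le\rho$ on all edges between the two clusters gives $|b|\le s+o(1)$. Hence
$b\to s$ in probability, which proves the claim.

Let $4\epsilon=\log(\mu(s)/s)>0$. Choose a polynomial $P$ with
$|\Real P(y)-\log|y||<\epsilon$ on a neighborhood of $\Delta$, and put
\[ X(a)=\avg_{\rm long}\big(\log|y_q|-\Real P(y_q)\big). \]
On $\bar B_\rho$, each term is bounded above by a constant $M>0$ independent of $n$. By
the claim, there is $\delta>0$ such that, for large $n$, $D\le\delta$ implies
$X\le2\epsilon$. Fix an integer $\kappa>M/\delta$. By \eqref{eq:D}, for large $n$ we have
$X<\kappa D+3\epsilon$ on all of $\bar B_\rho$. In other words,
\[ \kappa\avg_{\rm short}\log|q\cdot a|+\avg_{\rm long}\log|q\cdot a|
<f:=\kappa f_0+\avg_{\rm long}\Real P(y_q)+3\epsilon . \]
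Moreover $f(a^0)<\kappa\log\mu(0)+\log\mu(s)$. Lemma \ref{lem:real} therefore gives data
with $v^TV_{\min}(a^0)v<0$. By continuity, the same holds at a point of smaller norm.
\end{proof}

\subsection{No correction does better than one third}

\begin{lem}[Fourier modes of a correction]\label{lem:modes}
For a correction over a convex set in $\CC^r$, the coefficient of $e^{in\cdot\theta}$ in
$E$, for $n\ne0$, has the form $nn^Tf_n(n\cdot a)$ with $\partial\bar\partial f_n=f_n$.
\end{lem}
\begin{proof}
The forms \eqref{eq:GH} built from $(E,\beta)$ are closed. Consider the terms of
$d\omega_k$ that contain no $dx^k_i$. Their vanishing, for $k=1,2,3$, says that
$\partial E_{ij}/\partial x^l_h$ is symmetric in $h,i,j$ for each $l$. The case $l=3$
shows that the coefficient is $nn^T$ times a function of $a$. The cases $l=1,2$ show that
this function depends only on $n\cdot a$. On a $3$-plane
$\x_i=\x_i^0+v_i\,\x$ with $\x\in\RR^3$, closedness gives
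$d(v\cdot\beta)=\star d(v^TEv)$. So $v^TEv$ is harmonic there, which is the equation for
$f_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(c)]
Apply Proposition \ref{prop:sharp} with $\rho=1$, $s=\frac13$ and $\epsilon=\log 3c$. This
gives data on $B_1$, with coordinate $z$, and a point $z^0\in B_c$ at which the inequality
\begin{equation}\label{eq:nec}
H\ge\log c\,\sum_\gamma q_\gamma q_\gamma^T
\end{equation}
fails. Multiplying all central charges by $\rho$ gives data on a ball of radius $\rho$,
with the same $\tau(z)$. Suppose that, for a sequence $\rho_j\to0$, these data have
corrected potentials $V_j$ which are positive over $\|z\|<c$. We will deduce
\eqref{eq:nec} on $B_c$, which is a contradiction.

For $z\in B_c\cap\B'$, consider the positive matrix-valued measure
$2\pi V_j(z,\theta)\,d\theta$, where $d\theta$ is normalized Haar measure. Its total mass
is $2\pi\Imag\tau(z)$, and this bounds all of its Fourier coefficients. By \eqref{eq:T2}
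and Lemma \ref{lem:modes}, the coefficient at $n\ne0$ is a multiple of $nn^T$. For $q\in Q$
and $k\ge1$, the coefficient at $kq$ is $qq^T\phi_{j,k}(q\cdot z)$, where
\[ \phi_{j,k}(w)-c_kK_0(2k\rho_j|w|),\qquad
c_k=\sum_{\gamma:\,q_\gamma=q}e^{ik\vartheta_\gamma}, \]
is a smooth solution of $\partial\bar\partial\phi=k^2\rho_j^2\phi$ on $q(B_c)$. By Theorem
\ref{thm:cdc}, $q(B_c)$ is the whole disc $|w|<c$. Each $w\ne0$ in this disc is the image
of a point of $B_c\cap\B'$. So the $\phi_{j,k}$ are locally bounded on the punctured
disc, uniformly in $j$ and $k$.

As $\kappa\to0$,
\[ K_0(2\kappa|w|)+(\log\kappa+\gamma_E)I_0(2\kappa|w|)\longrightarrow-\log|w| . \]
Subtract $c_k$ times this function, with $\kappa=k\rho_j$, from $\phi_{j,k}$. What remains
is a smooth solution which, by the maximum principle, is locally bounded on the whole
disc uniformly in $j$. After passing to a subsequence, we thus have $\phi_{j,k}\to\phi_k$
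for all $q$ and $k$, where $\phi_k+c_k\log|w|$ is harmonic on the disc. For each $z$, let
$\nu_z$ be a weak limit point of the measures above.

Let $\Theta_\gamma=\{\theta_\gamma=0\}$ and $q=q_\gamma$. By dominated convergence,
\[ \nu_z(\Theta_\gamma)=\lim_{N\to\infty}\frac1N\sum_{k=1}^N\int e^{-ik\theta_\gamma}d\nu_z
=qq^T\phi_\gamma(q\cdot z),\qquad
\phi_\gamma=\lim_{N\to\infty}\frac1N\sum_{k=1}^Ne^{-ik\vartheta_\gamma}\phi_k . \]
By (A5), charges with the same $q$ have distinct $\vartheta_\gamma$. So the averages of
$e^{-ik\vartheta_\gamma}c_k$ tend to $1$, and $\phi_\gamma+\log|w|$ is harmonic on the
disc. Since $\phi_\gamma\ge0$, the minimum principle gives $\phi_\gamma\ge\log(c/|w|)$.

Finally, we claim that $\nu_z(\Theta_\gamma\cap\Theta_{\gamma'})=0$ for $\gamma\ne\gamma'$.
If $q_\gamma=q_{\gamma'}$, the set is empty. Otherwise its measure is the limit of the
averages of $\int e^{-i(k\theta_\gamma+k'\theta_{\gamma'})}d\nu_z$ over $N^2<k\le N^2+N$
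and $0<k'\le N$. Each term is a bounded multiple of $nn^T/|n|^2$, where the direction of
$n=kq_\gamma+k'q_{\gamma'}$ tends to that of $q_\gamma$. So the limit is a multiple of
$q_\gamma q_\gamma^T$. By symmetry it is also a multiple of $q_{\gamma'}q_{\gamma'}^T$,
and hence it vanishes. Consequently
\[ 2\pi\Imag\tau(z)=\nu_z(\Theta)\ge\sum_\gamma\nu_z(\Theta_\gamma)
\ge\sum_\gamma q_\gamma q_\gamma^T\log\frac c{|q_\gamma\cdot z|}. \]
By \eqref{eq:H} and continuity, \eqref{eq:nec} holds on all of $B_c$.
\end{proof}

\appendix
\section{Double covers}\label{app}

We prove Theorem \ref{thm:cdc}. Nothing here is new: Lemma \ref{lem:graph} and its proof
are due to OpenAI \cite{OAI}, and the passage to matroids is due to Jamshy--Tarsi
\cite{JT}. We use two classical theorems.
\begin{itemize}
\item (Jaeger \cite{Ja}) The edges of a finite bridgeless graph can be labeled by nonzero
elements $f(e)\in\FF_2^3$ summing to zero at each vertex.
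\item (Seymour \cite{Se}) The matroid of a totally unimodular matrix is built by $1$-,
$2$-, and $3$-sums from graphic matroids, cographic matroids, and copies of $R_{10}$.
\end{itemize}

\begin{lem}\label{lem:graph}
A finite bridgeless graph has a family of even subgraphs covering each edge exactly twice.
\end{lem}
\begin{proof}
Replace each vertex of degree $d\ge2$ by a cycle of length $d$. Contracting these cycles
preserves even subgraphs, so we may assume the graph is cubic and loopless. Take $f$ as in
Jaeger's theorem.

Given $t_v\in\FF_2^3$ for each vertex $v$ with edges $e,e',e''$, assign to $(v,e)$ the pair
$\{t_v+f(e'),t_v+f(e'')\}$. This pair is a coset of $\langle f(e)\rangle$. Each element of
$\FF_2^3$ lies in zero or two of the three pairs at $v$. So it suffices to choose the
$t_v$ so that the two ends of each edge receive the same pair. The edges whose pair
contains a given element then form an even subgraph, and these eight subgraphs are the
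required family.

This is a system of linear equations in the $t_v$, with values in
$\bigoplus_e\FF_2^3/\langle f(e)\rangle$. By duality, it is solvable provided that
\[ \sum_v\sum_{e\ni v}\eta_e(f(e'))=0 \]
for every family of linear forms $\eta_e$ with $\eta_e(f(e))=0$ and
$\sum_{e\ni v}\eta_e=0$ at each $v$.

Fix $v$. The form $\eta_e$ takes the same value on $f(e')$ and $f(e'')$. Evaluating
$\eta_e+\eta_{e'}+\eta_{e''}=0$ on the three labels shows that this value $\lambda_v$ is
the same for all three edges. So $v$ contributes $3\lambda_v=\lambda_v$. If
$\lambda_v=1$, all three forms are nonzero. If $\lambda_v=0$, the three forms annihilate a
plane in $\FF_2^3$ and sum to zero, so zero or two of them are nonzero. In both cases
$\lambda_v$ is the parity of the number of nonzero $\eta_e$ at $v$. Summing over $v$
counts each edge twice, and gives $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cdc}]
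The $q_\gamma$ form a loopless binary matroid to which Seymour's theorem applies. A
\emph{cocycle} is a set meeting every circuit in an even number of elements. We first find
cocycles covering each element exactly twice.

For a graphic matroid, take the stars of the vertices. For a cographic matroid, use Lemma
\ref{lem:graph}. The matroid $R_{10}$ consists of the vectors of weight three in
$\FF_2^5$; take the supports of the five linear forms $x_i+\sum_jx_j$.

In a sum of $M_1$ and $M_2$, the two ground sets meet in a set $S$ which is empty, a single
non-loop, or a $3$-element circuit of both. The cycles of the sum are the sets
$C_1\triangle C_2$, where $C_i$ is a cycle of $M_i$ and $C_1\cap S=C_2\cap S$. If the sum
is loopless then so are the $M_i$, and by induction both have double covers. If $|S|=1$,
exactly two members of each cover meet $S$. If $|S|=3$, exactly three do, and they meet $S$
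in its three $2$-element subsets. Match these members according to their intersection with
$S$, and replace each matched pair by its symmetric difference. Together with the members
disjoint from $S$, this gives a double cover of the sum by cocycles.

Each cocycle is a disjoint union of cocircuits, so we get a double cover by cocircuits.
The complement of a cocircuit spans a hyperplane in the span of the $q_\gamma$. Choose a
basis of this hyperplane from among the $q_\gamma$, and add one element of the cocircuit.
Let $\xi$ pair to $0$ with the former vectors and to $1$ with the latter. By total
unimodularity, $q_\gamma\cdot\xi$ is $\pm1$ on the cocircuit and $0$ elsewhere.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BD} R. Bielawski and A. Dancer, \emph{The geometry and topology of toric
hyperk\"ahler manifolds}, Comm. Anal. Geom. 8 (2000).
\bibitem{CVZ} G. Chen, J. Viaclovsky, and R. Zhang, \emph{Collapsing Ricci-flat metrics on
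elliptic K3 surfaces}, Comm. Anal. Geom. 28 (2020).
\bibitem{CT} V. Cort\'es and I. Tulli, \emph{Quaternionic K\"ahler metrics associated to
special K\"ahler manifolds with mutually local variations of BPS structures},
arXiv:2105.09011.
\bibitem{Da} A. Dancer, \emph{Hypertoric manifolds of infinite topological type},
arXiv:1811.09826.
\bibitem{FZ} L. Fredrickson and M. Zimet, \emph{Hyper-K\"ahler manifolds from
Riemann-Hilbert problems I: Ooguri-Vafa-like model geometries}, arXiv:2501.01675.
\bibitem{GMN} D. Gaiotto, G. Moore, and A. Neitzke, \emph{Four-dimensional wall-crossing via
three-dimensional field theory}, Comm. Math. Phys. 299 (2010).
\bibitem{Ge} J. Geelen, \emph{OpenAI's proof of the Cycle Double Cover Theorem},
arXiv:2607.15399.
\bibitem{GW} M. Gross and P. M. H. Wilson, \emph{Large complex structure limits of K3
surfaces}, J. Differential Geom. 55 (2000).
\bibitem{Hi} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc.
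London Math. Soc. 55 (1987).
\bibitem{Ja} F. Jaeger, \emph{Flows and generalized coloring theorems in graphs}, J. Combin.
Theory Ser. B 26 (1979).
\bibitem{JT} U. Jamshy and M. Tarsi, \emph{Cycle covering of binary matroids}, J. Combin.
Theory Ser. B 46 (1989).
\bibitem{Ma} M. Matolcsi, \emph{Linear polarization constant of $\RR^n$},
arXiv:math/0611946.
\bibitem{MMRT} D. Mattiolo, G. Mazzuoccolo, J. Rajn\'ik, and G. Tabarelli, \emph{On
$d$-dimensional nowhere-zero $r$-flows on a graph}, Eur. J. Math. 9 (2023).
\bibitem{OV} H. Ooguri and C. Vafa, \emph{Summing up Dirichlet instantons}, Phys. Rev. Lett.
77 (1996).
\bibitem{OAI} OpenAI, \emph{A proof of the cycle double cover conjecture}, preprint, July
2026.
\bibitem{Oum} S. Oum, \emph{A proof of the cycle double cover conjecture by OpenAI: An
exposition}, arXiv:2607.16356.
\bibitem{PP} H. Pedersen and Y. S. Poon, \emph{Hyper-K\"ahler metrics and a generalization
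of the Bogomolny equations}, Comm. Math. Phys. 117 (1988).
\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University
Press, 1995.
\bibitem{SS} N. Seiberg and S. Shenker, \emph{Hypermultiplet moduli space and string
compactification to three dimensions}, Phys. Lett. B 388 (1996).
\bibitem{Se} P. D. Seymour, \emph{Decomposition of regular matroids}, J. Combin. Theory Ser.
B 28 (1980).
\end{thebibliography}

\end{document}
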